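\documentclass[11pt]{article}
\usepackage[paper=a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}

\newcommand{\Cy}{\mathcal{C}}
\newcommand{\Dy}{\mathcal{D}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Next}{\operatorname{Next}}
\newcommand{\Hook}{\operatorname{Hook}}
\newcommand{\Branch}{\operatorname{Branch}}
\newcommand{\TS}{\ensuremath{\mathtt{TS}}}
\newcommand{\Two}{\ensuremath{\mathtt{TwoStage}}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Ppoly}{\mathsf{P/poly}}

\title{Truthful Barter Exchange at the $k-1$ Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

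\begin{document}
\maketitle

\begin{abstract}
In the \emph{barter exchange} problem, agents report which of the other agents'
items they want, and a mechanism without money arranges disjoint trading cycles
of length at most $k$. An agent who trades in a cycle of length $\ell$ gains
$\lambda(\ell)$, where $\lambda$ is non-increasing. Emek and Shpiro gave
efficient truthful mechanisms with approximation ratio $k-1+\epsilon$ for
constant $\lambda$ and $\max\{k-1+\epsilon,\rho(\lambda)\}$ in general. Here
$\epsilon>0$ is a constant, and $\rho(\lambda)$, which can be arbitrarily close
to $k$, is a lower bound for all deterministic truthful mechanisms.

We improve both guarantees. The constant $\epsilon$ can be replaced by
$O(1/\log n)$, where $n$ is the number of agents, with a deterministic
polynomial time mechanism. Under truthfulness in expectation, the term
$\rho(\lambda)$ disappears, and the ratio is $k-1+O(1/\log n)$ for \emph{every}
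$\lambda$. We then show that the constant $k-1$ is optimal in a natural class.
For $k\geq4$, no efficient mechanism that maximizes a comparison-based ranking
achieves a smaller constant, unless $\NP\subseteq\Ppoly$. The class contains our
deterministic mechanisms, the local search of Emek and Shpiro, and the
inefficient optimal mechanism. Whether a truthful mechanism outside this class
can beat $k-1$ efficiently remains open.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A market without money clears through trading cycles, in which each participant
hands over her item and receives that of the next one. A cycle fails as soon as
one of its members withdraws, so markets such as kidney exchange limit its
length. We work in the model of Roth, S\"{o}nmez, and \"{U}nver \cite{RSU05},
where an agent is equally happy with every item on her wish list, and the length
of a cycle is at most $k$.

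Incentives and computation are fairly well understood in this model when taken
one at a time. An optimal exchange with consistent tie breaking is truthful
\cite{Hat05}, although computing it is NP-hard for $k\geq3$ \cite{ABS07}. If
incentives are ignored, set packing algorithms give the ratios
$(k+1)/2+\epsilon$ \cite{Ber00} and $k/4+o(k)$ \cite{HM26}. Much less is known
about the two requirements together. Emek and Shpiro \cite{ES24} obtained the
ratio $k-1+\epsilon$ by a local search that never abandons an agent once she
trades. They also treated agents who prefer short cycles, where deterministic
truthful mechanisms provably do worse. As far as we know, their bounds have not
been improved since.

They ask for the best ratio of an efficient truthful mechanism, and whether some
lower bound can draw on both efficiency and truthfulness. This paper sharpens
their upper bounds and gives partial answers to the two questions.

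\subsection{Model and Problem}
\label{sec:model}
The agents are $[n]=\{1,\dots,n\}$, and agent $i$ has a \emph{wish list}
$W_i\subseteq[n]-\{i\}$. We view the vector $W=(W_1,\dots,W_n)$ as a digraph with
an arc $(i,j)$ for each $j\in W_i$. For a \emph{length bound} $k\geq3$, let
$\Cy(W)$ be the set of simple directed cycles of $W$ of length at most $k$. We
write $\alpha(c)$ for the set of agents on a cycle $c$ and $|c|$ for its length.
For a set $I$ of cycles, let $\alpha(I)=\bigcup_{c\in I}\alpha(c)$.

An \emph{exchange} is a set $I$ of pairwise disjoint cycles of length at most
$k$. The agents in $\alpha(I)$ \emph{partake} in it. A \emph{mechanism} $f$ maps
each $W$ to an exchange $f(W)\subseteq\Cy(W)$. Given a non-increasing
\emph{length function} $\lambda:\{2,\dots,k\}\to(0,1]$, an agent on a cycle
$c\in I$ has utility $\lambda(|c|)$, and an agent who does not partake has utility
$0$. The \emph{social welfare} is thus $w(I)=\sum_{c\in I}w(c)$, where
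$w(c)=|c|\lambda(|c|)$. This is the \emph{$(k,\lambda)$-BE} problem. The
\emph{$k$-BE} problem is the \emph{uniform} case $\lambda\equiv1$.

As in \cite{ES24}, an agent may report any subset of her true wish list. The
mechanism is \emph{truthful} if, for every $W$ and $i$, replacing $W_i$ by a
subset never increases the utility of $i$. It has \emph{approximation ratio} $r$
if $w(O)\leq r\cdot w(f(W))$ for every $W$ and every exchange $O\subseteq\Cy(W)$.
It is \emph{efficient} if it runs in time polynomial in $n$ when $k$ and
$\lambda$ are fixed. Mechanisms are deterministic unless stated otherwise. For a
randomized mechanism we use expected utility and expected welfare, and speak of
\emph{truthfulness in expectation}.

\subsection{Our Contribution}
\label{sec:contribution}
The mechanism of \cite[Theorem~1.2]{ES24} reaches the ratio $k-1+\epsilon$ in
time $n^{O(k^2/\epsilon)}$, so it needs $\epsilon$ to be constant. Our first
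result removes $k$ and $\epsilon$ from the exponent of $n$.

\begin{theorem}\label{thm:uniform}
For every $k\geq3$ and $0<\epsilon\leq1$, possibly depending on $n$, the $k$-BE
problem has a truthful mechanism with approximation ratio $k-1+\epsilon$ and
running time $2^{O(k^2/\epsilon)}\cdot n^{O(1)}$. In particular, for all constants
$k$ and $C\geq1$, it has an efficient truthful mechanism with approximation ratio
$k-1+\frac{1}{C\log n}$.
\end{theorem}

For a non-constant $\lambda$, Emek and Shpiro define
\[
\rho(\lambda)=
\max_{\substack{2\leq\ell<\ell'\leq k\\ \lambda(\ell)>\lambda(\ell')}}
\max\left\{\frac{\ell'\lambda(\ell')}{\lambda(\ell)},\;
1+\frac{\ell-1}{\ell}\cdot\frac{\ell'\lambda(\ell')}{\lambda(\ell)}\right\}.
\]
They achieve the ratio $\max\{k-1+\epsilon,\rho(\lambda)\}$, and they prove that no
deterministic truthful mechanism beats $\rho(\lambda)$, whatever its running time
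\cite[Theorems~1.3 and~1.4]{ES24}. We show that this obstacle does not survive
randomization.

\begin{theorem}\label{thm:general}
For every $k\geq3$, length function $\lambda$, and $0<\epsilon\leq1$, the
$(k,\lambda)$-BE problem has
\begin{enumerate}
\item[(a)] a mechanism that is truthful in expectation, with approximation ratio
$k-1+\epsilon$; and
\item[(b)] if $\lambda$ is non-constant, a deterministic truthful mechanism with
approximation ratio $\max\{k-1+\epsilon,\rho(\lambda)\}$.
\end{enumerate}
Both run in time $2^{O(k^2/\epsilon)}\cdot n^{O(1)}$. Hence they are efficient
also for $\epsilon=\frac{1}{C\log n}$.
\end{theorem}

\begin{example*}
Let $k=3$, $\lambda(2)=1$, and $\lambda(3)=0.99$. Every deterministic truthful
mechanism has ratio at least $\rho(\lambda)=2.97$, which is hardly better than
the ratio $3$ of the greedy mechanism. Theorem~\ref{thm:general}(a) gives
$2+o(1)$.
\end{example*}

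Next, we ask whether the leading term $k-1$ can be lowered. The local search of
\cite{ES24}, our deterministic mechanisms, and the optimal mechanism all have the
following form. There is a ranking of the instances, in which additional cycles
never lower the rank, and the mechanism serves a set of agents whose induced
sub-instance has the highest rank. Moreover, the ranking uses the agents' indices
only by comparing them. We call such mechanisms \emph{ranked} and
\emph{comparison-based}; the definitions are in Section~\ref{sec:ranked}. Every
ranked mechanism is truthful for $k$-BE.

\begin{theorem}\label{thm:lower}
Let $k\geq4$, let $\lambda$ be any length function, and let $r<k-1$ be a constant.
Unless $\NP\subseteq\Ppoly$, the $(k,\lambda)$-BE problem has no efficient
comparison-based ranked mechanism with approximation ratio $r$.
\end{theorem}

Neither hypothesis on the mechanism suffices alone. Without efficiency, the class
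contains a mechanism with ratio $1$ for $k$-BE. Without the ranking, the
efficient ratio $(k+1)/2+\epsilon$ of \cite{Ber00} is below $k-1$ for all
$k\geq4$. The theorem makes no assumption on how the outcome is computed. In this
it differs from the $k-1$ bound for standard local search in
\cite[Theorem~1.6]{ES24}, which is unconditional and covers a class defined by
the form of the algorithm.

\paragraph{What Is Not Proved.}
One would like to know the optimal ratio over \emph{all} efficient truthful
mechanisms, and we do not determine it. In the uniform case,
Theorem~\ref{thm:uniform} improves the running time and the lower order term, but
not the constant $k-1$. Theorem~\ref{thm:lower} shows that a better constant
requires leaving the class of comparison-based ranked mechanisms when $k\geq4$. It
says nothing about $k=3$, about randomized mechanisms, or about truthful
mechanisms outside that class.

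\subsection{Paper's Organization}
Section~\ref{sec:prelim} fixes notation and states the external results that we
use. Ranked mechanisms are introduced in Section~\ref{sec:ranked}.
Theorems~\ref{thm:uniform}, \ref{thm:general}, and \ref{thm:lower} are proved in
Sections~\ref{sec:uniform}, \ref{sec:general}, and \ref{sec:lower}, respectively.
Section~\ref{sec:related} discusses related work and the origin of the techniques.

\section{Preliminaries}
\label{sec:prelim}
\paragraph{Sub-Instances and Renamings.}
For $U\subseteq[n]$, the vector $W[U]$ keeps the arcs of $W$ that have both ends
in $U$. It is still an instance over $n$ agents. A \emph{renaming} is a strictly
increasing map $\varphi:A\to[n]$, where $A\subseteq[n]$. It acts in the obvious way
on cycles, exchanges, and digraphs all of whose arcs lie inside $A$.

\paragraph{Breaking Ties.}
Give the arc $(i,j)$ the \emph{value} $\val(i,j)=2^{n^2-n(i-1)-j}$, and let
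$\val(X)$ be the total value of the arcs of an exchange $X$. The binary expansion
of $\val(X)$ determines $X$. We have $\val(X)>\val(X')$ exactly when the
lexicographically first arc that belongs to just one of $X$ and $X'$ belongs to
$X$. Consequently, renamings preserve comparisons of values.

\paragraph{External Results.}
The upper bounds rely on the first of the following theorems, and the lower bound
on the second.

\begin{theorem}[\cite{NSS95}, see also \cite{AYZ95}]\label{thm:hash}
Given $K\leq n$, one can deterministically construct, in time
$2^{O(K)}\cdot n^{O(1)}$, a family of functions $h:[n]\to[K]$ such that every set
of at most $K$ elements of $[n]$ is mapped injectively by one of them.
\end{theorem}

A CNF formula is \emph{monotone} if each of its clauses has three distinct
variables, and these are either all unnegated (a \emph{positive} clause) or all
negated (a \emph{negative} clause).

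\begin{theorem}[see \cite{DD16}]\label{thm:sat}
Deciding whether a monotone formula is satisfiable is NP-complete.
\end{theorem}

\section{Ranked Mechanisms}
\label{sec:ranked}
This section defines the class of mechanisms that appears in
Theorem~\ref{thm:lower}. It also shows that local search belongs to the class
when it never abandons an agent, which is how we establish truthfulness later.

\begin{definition*}[ranked, comparison-based]
A mechanism $f$ is \emph{ranked} if for every $n$ there is a map $\sigma$ from the
wish list vectors over $[n]$ to a totally ordered set with the following
properties.
\begin{enumerate}
\item[(R1)] If $\Cy(W')\subseteq\Cy(W)$, then $\sigma(W')\leq\sigma(W)$, and
equality implies $f(W')=f(W)$.
\item[(R2)] $\sigma(W)=\sigma(W[U])$, where $U=\alpha(f(W))$.
\end{enumerate}
It is \emph{comparison-based} if $\sigma$ can be chosen so that, in addition,
\begin{enumerate}
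\item[(R3)] for every renaming $\varphi:A\to[n]$ and all $W,W'$ whose arcs lie
inside $A$, we have $\sigma(W)<\sigma(W')$ if and only if
$\sigma(\varphi W)<\sigma(\varphi W')$.
\end{enumerate}
\end{definition*}

By (R1), the rank $\sigma(W)$ depends only on $\Cy(W)$. For example, the optimal
mechanism that outputs the exchange $I$ with the lexicographically largest pair
$(w(I),\val(I))$ satisfies (R1)--(R3), with this pair as the rank. The next
observation says that a ranked mechanism is independent of non-partaking agents,
in the terminology of \cite{ES24}.

\begin{observation}\label{obs:inpa}
Let $f$ be ranked, let $i\notin\alpha(f(W))$, and obtain $W'$ from $W$ by
shrinking $W_i$. Then $f(W')=f(W)$. In particular, $f$ is truthful for $k$-BE.
\end{observation}
\begin{proof}
Let $U=\alpha(f(W))$. Since $i\notin U$, we have
$\Cy(W[U])\subseteq\Cy(W')\subseteq\Cy(W)$. Thus (R1) and (R2) give
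$\sigma(W')=\sigma(W)$, and (R1) gives $f(W')=f(W)$. In $k$-BE, an agent who does
partake already has the largest possible utility.
\end{proof}

\begin{definition*}[loyal search]
A \emph{loyal search} is specified by a linearly ordered set $\Next(I)$ of
exchanges for every exchange $I$ over $[n]$. These ordered sets do not depend on
the reports, and $\alpha(I)\subsetneq\alpha(I')$ for all $I'\in\Next(I)$. On input
$W$, the search starts from $I=\emptyset$ and repeatedly moves to the highest
$I'\in\Next(I)$ with $I'\subseteq\Cy(W)$. It outputs $I$ when there is no such
$I'$.
\end{definition*}

A loyal search makes at most $n$ moves. The mechanism $\mathtt{LS}_q$ of
\cite{ES24} is one: $\Next(I)$ consists of the candidates of its two improvement
rules, ordered by rule and then lexicographically.

\begin{lemma}\label{lem:loyal}
Every loyal search is ranked. It is comparison-based if renamings preserve both
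membership in the sets $\Next(I)$ and their orders.
\end{lemma}
\begin{proof}
Let $\sigma(W)$ be the sequence of exchanges visited on input $W$. Order these
sequences lexicographically. That is, a proper prefix of a sequence is below it,
and two sequences that diverge after a common exchange $I$ are compared by the
order of $\Next(I)$.

Suppose that $\Cy(W')\subseteq\Cy(W)$. While the two runs agree, every move
available on $W'$ is available on $W$. At the first disagreement, therefore,
either the run on $W'$ stops or it makes a lower move. If they never disagree,
their outputs are equal. This proves (R1).

Every exchange visited on $W$ has all its agents in $U=\alpha(f(W))$, so it is
contained in $\Cy(W[U])\subseteq\Cy(W)$. The run on $W[U]$ therefore makes the same
moves and stops at the same point, which proves (R2). Under the additional
hypothesis, the run on $\varphi W$ is the image of the run on $W$, and comparisons
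between runs are preserved. This proves (R3).
\end{proof}

\section{Upper Bound for the Uniform Length Function}
\label{sec:uniform}
We now prove Theorem~\ref{thm:uniform}. The analysis in \cite{ES24} needs only
those improvements whose intersection pattern is a tree. We restrict the search
to them, and show that the highest one can be found by dynamic programming even
when it involves logarithmically many agents.

For exchanges $I$ and $X$, let $B(I,X)$ be the bipartite multigraph with sides $I$
and $X$ that has one edge for each agent of $\alpha(I)\cap\alpha(X)$, joining the
two cycles that contain her. A cycle that belongs to both exchanges gives a node
on each side. Let $I_X$ be the set of cycles of $I$ that meet $\alpha(X)$.

\begin{definition*}[tree augmentation]
A nonempty exchange $X$ is a \emph{tree augmentation} of $I$ if
$\alpha(I_X)\subseteq\alpha(X)$ and $B(I_X,X)$ is a tree. Its \emph{size} is
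$|\alpha(X)|$, and its \emph{result} is the exchange $(I-I_X)\cup X$.
\end{definition*}

A tree has no parallel edges, so $X\cap I=\emptyset$, and the result determines
$X$.

\begin{observation}\label{obs:grow}
If $I'$ is the result of a tree augmentation $X$ of $I$, then
$\alpha(I)\subsetneq\alpha(I')$.
\end{observation}
\begin{proof}
The inclusion follows from $\alpha(I_X)\subseteq\alpha(X)$. Each $c\in I_X$ has
degree $|c|\geq2$ in the tree, so a node of degree at most $1$ is a cycle of $X$.
This cycle has at least two agents, and at most one of them is in $\alpha(I)$.
\end{proof}

\paragraph{The $\TS_K$ Mechanism.}
For an integer $K>k$, the \emph{tree search} $\TS_K$ is the loyal search in which
$\Next(I)$ consists of the results of the tree augmentations $X$ of $I$ of size at
most $K$, ordered by $\val(X)$. By Lemma~\ref{lem:loyal} and
Observation~\ref{obs:inpa}, it is ranked, comparison-based, and truthful for
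$k$-BE.

\subsection{Bounding the Running Time}
Finding just any augmentation would not do, because truthfulness depends on
always taking the highest one.

\begin{lemma}\label{lem:time}
$\TS_K$ can be implemented in time $2^{O(K)}\cdot n^{O(1)}$.
\end{lemma}
\begin{proof}
Fix $W$ and the current exchange $I$. It suffices to compute the largest value of
a tree augmentation $X\subseteq\Cy(W)$ of size at most $K$, since the value
determines $X$. We may assume $K\leq n$. By Theorem~\ref{thm:hash}, it is enough to
do this for one function $h:[n]\to[K]$ at a time, over the augmentations $X$ for
which $h$ is injective on $\alpha(X)$, and then take the maximum.

Define three kinds of finite objects by mutual recursion.
\begin{itemize}
\item A \emph{branch} at $v$ is a closed walk $v=v_1\to\dots\to v_\ell\to v_1$ in
$W$, with $2\leq\ell\leq k$, together with a hook at each of $v_2,\dots,v_\ell$.
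\item A \emph{hook} at $u$ \emph{records} $u$. If $u$ lies on a cycle $c\in I$, the
hook also \emph{opens} $c$: it records every $v\in\alpha(c)-\{u\}$ and contains a
branch at each such $v$.
\item A \emph{candidate} consists of a hook and a branch at the same agent.
\end{itemize}
The value of an object is the total value of the arcs on all the walks nested in
it. The object is \emph{$S$-colored} if $h$ maps the multiset of all records nested
in it bijectively onto $S\subseteq[K]$.

In a candidate, the records are in bijection with the positions on the walks. The
positions $v_2,\dots,v_\ell$ of a branch correspond to the first records of their
hooks. The position $v_1$ corresponds to the record of $v_1$ in the hook that
contains the branch or, for the top branch, in the top hook. Suppose that the
candidate is $S$-colored for some $S$. Then no agent is recorded twice, so the
walks form an exchange $X$, and $h$ is injective on $\alpha(X)$. Every recorded
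agent of $\alpha(I)$ lies on an opened cycle, all agents of an opened cycle are
recorded, and no cycle is opened twice. Hence the opened cycles are exactly $I_X$,
we have $\alpha(I_X)\subseteq\alpha(X)$, and the nesting of walks and opened cycles
is the tree $B(I_X,X)$. So $X$ is a tree augmentation.

Conversely, let $X\subseteq\Cy(W)$ be a tree augmentation with $h$ injective on
$\alpha(X)$. Rooting $B(I_X,X)$ at a cycle of $X$ and choosing an agent on that
cycle yields an $h(\alpha(X))$-colored candidate of value $\val(X)$.

Let $\Hook(u,S)$ and $\Branch(v,S)$ be the largest values of $S$-colored hooks at
$u$ and branches at $v$, or $-\infty$ if there are none. For $u\notin\alpha(I)$,
the only finite entry is $\Hook(u,\{h(u)\})=0$. If $u$ lies on $c\in I$, then all
entries are $-\infty$ unless $h$ is injective on $\alpha(c)$, in which case
\[
\Hook(u,S)=\max\Bigl\{\sum_{v\in\alpha(c)-\{u\}}\Branch(v,S_v)\;:\;
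S=h(\alpha(c))\uplus\biguplus_{v\in\alpha(c)-\{u\}}S_v\Bigr\}.
\]
This maximum is evaluated by adding the agents $v$ one at a time. Branches are
built one arc at a time. Let $P_0(v,v,\emptyset)=0$, let all other entries of $P_0$
be $-\infty$, and set
\begin{align*}
P_j(v,u,S)&=\max\bigl\{P_{j-1}(v,u',S')+\val(u',u)+\Hook(u,S-S')\;:\;
u\in W_{u'},\ S'\subseteq S\bigr\},\\
\Branch(v,S)&=\max\bigl\{P_j(v,u,S)+\val(u,v)\;:\;1\leq j\leq k-1,\ v\in W_u\bigr\}.
\end{align*}
Process the sets $S$ by increasing size. For each $S$, compute $\Hook$, then
$P_1,\dots,P_{k-1}$, and then $\Branch$. The answer is the maximum of
$\Hook(v,S)+\Branch(v,S')$ over all $v$ and all disjoint $S,S'$. This takes
$2^{O(K)}\cdot n^{O(1)}$ operations on integers of $O(n^2)$ bits.
\end{proof}

\subsection{Bounding the Approximation Ratio}
The next lemma is a variant of the component count in \cite[Section~4.1]{ES24}. It
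charges $k$ for every cycle of the benchmark, whatever its length, a feature that
Section~\ref{sec:general} will exploit. Let
\[
r_K=\frac{(k-1)K}{K-k}=k-1+\frac{k(k-1)}{K-k}.
\]

\begin{lemma}\label{lem:count}
If $I=\TS_K(W)$, then $k|O|\leq r_K|\alpha(I)|$ for every exchange
$O\subseteq\Cy(W)$.
\end{lemma}
\begin{proof}
Consider a connected component of $B(I,O)$ with sides $I'\subseteq I$ and
$O'\subseteq O$. Let $e$ be its number of edges and let $a=|\alpha(I')|$. Then
$|I'|+|O'|-1\leq e\leq a$ and $|I'|\geq a/k$.

If one of the two bounds on $e$ is strict, then $|O'|\leq a-|I'|\leq(1-1/k)a$.
Otherwise, the component is a tree and $\alpha(I')\subseteq\alpha(O')$, so $O'$ is a
tree augmentation of $I$. As $\TS_K$ has stopped, its size exceeds $K$, whence
$|O'|>K/k$. Therefore
\[
|O'|=a-|I'|+1\leq\Bigl(1-\frac1k\Bigr)a+\frac{k}{K}|O'|.
\]
In both cases $(1-k/K)|O'|\leq(1-1/k)a$. Sum over the components.
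\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Take $K=k+\lceil k(k-1)/\epsilon\rceil=O(k^2/\epsilon)$, so that
$r_K\leq k-1+\epsilon$. In $k$-BE we have $w(O)\leq k|O|$ and $w(I)=|\alpha(I)|$.
The claim follows from Lemmas~\ref{lem:time} and~\ref{lem:count} and the
truthfulness of $\TS_K$.
\end{proof}

\section{Upper Bounds for General Length Functions}
\label{sec:general}
This section proves Theorem~\ref{thm:general}. Following \cite{ES24}, we select
short cycles greedily and leave the long ones to the local search. There, the
long cycles must all yield the same utility, or else agents would try to
influence which one they get. We allow different utilities and equalize them in
expectation by canceling cycles at random. The slack in Lemma~\ref{lem:count}
absorbs the entire cost of the cancellations.

\paragraph{The $\Two$ Mechanism.}
Fix a threshold $1\leq\ell_0\leq k-1$. Call a cycle \emph{short} if its length is
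at most $\ell_0$, and \emph{long} otherwise.
\begin{enumerate}
\item Scan the short cycles of $\Cy(W)$ by increasing length, and by decreasing
value within each length. Select each cycle that is disjoint from those already
selected. Let $I_1$ be the resulting exchange.
\item Let $I_2=\TS_K(W[V_2])$, where $V_2=[n]-\alpha(I_1)$.
\item Output $I_1$, together with each $c\in I_2$ independently with probability
$\lambda(k)/\lambda(|c|)$.
\end{enumerate}
All cycles in $\Cy(W[V_2])$ are long, and every agent in $\alpha(I_2)$ has expected
utility exactly $\lambda(k)$.

Step~1 takes time $n^{O(1)}$. Indeed, the next selected cycle is the one of largest
value among the shortest cycles on the remaining agents. A shortest closed walk is
a simple cycle, so this cycle is found by dynamic programming over walks.

\begin{lemma}\label{lem:tie}
$\Two$ is truthful in expectation.
\end{lemma}
\begin{proof}
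Let agent $i$ shrink her list. Suppose first that, under her full report, she lies
on a cycle $c\in I_1$. No cycle through $i$ was selected before $c$, so the scan
makes the same selections up to the position of $c$. After the deviation she
therefore gets a short cycle of length at least $|c|$, or a cycle of $I_2$, or
nothing. Her expected utility is at most $\lambda(|c|)$ in each case.

Suppose now that $i\notin\alpha(I_1)$. The deviation then changes neither $I_1$ nor
$V_2$. If $i\in\alpha(I_2)$, she already has $\lambda(k)$, which is the most that
Steps~2 and~3 can give her. Otherwise, Observation~\ref{obs:inpa} shows that $I_2$
does not change.
\end{proof}

\subsection{Bounding the Approximation Ratio}

\begin{lemma}\label{lem:two}
Let $R\geq r_K$. Suppose that $k\lambda(k)\leq R\lambda(\ell)$ for all
$2\leq\ell\leq\ell_0$, and that $\ell\lambda(\ell)\leq k\lambda(k)$ for all
$\ell_0<\ell\leq k$. Then $\Two$ has approximation ratio $R$.
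\end{lemma}
\begin{proof}
Split an exchange $O\subseteq\Cy(W)$ into the set $O_1$ of cycles that meet
$\alpha(I_1)$ and the set $O_2$ of the others. Assign each $o\in O_1$ to the first
selected cycle $c\in I_1$ that meets it. Then $|o|\geq|c|$. Otherwise $o$ would have
been scanned before $c$, and either selected or blocked by an earlier cycle.

We claim that $w(o)\leq R\lambda(|c|)$. If $|o|\leq k-1$, then
$w(o)\leq(k-1)\lambda(|c|)$, and if $|o|=k$, the claim is the first hypothesis. At
most $|c|$ cycles are assigned to $c$, so $w(O_1)\leq R\cdot w(I_1)$.

The cycles of $O_2$ belong to $\Cy(W[V_2])$ and are thus long. The second
hypothesis and Lemma~\ref{lem:count} give
\[
w(O_2)\leq\lambda(k)\cdot k|O_2|\leq r_K\cdot\lambda(k)|\alpha(I_2)|.
\]
The expected welfare of $\Two$ is $w(I_1)+\lambda(k)|\alpha(I_2)|$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
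Choose $K$ as in the proof of Theorem~\ref{thm:uniform}. Lemmas~\ref{lem:time}
and~\ref{lem:tie} give the running time and the truthfulness.

For (a), let $\ell_0$ be the largest $\ell$ with $(k-1)\lambda(\ell)\geq k\lambda(k)$,
or $\ell_0=1$ if there is none. Note that $\ell_0\leq k-1$. The first hypothesis of
Lemma~\ref{lem:two} holds with $R=r_K$. The second holds because
$\ell\lambda(\ell)\leq(k-1)\lambda(\ell)<k\lambda(k)$ for $\ell_0<\ell\leq k-1$.

For (b), let $\ell_0$ be the largest $\ell$ with $\lambda(\ell)>\lambda(k)$. All
probabilities in Step~3 then equal $1$, so the mechanism is deterministic, and the
second hypothesis holds. The first holds with $R=\max\{r_K,\rho(\lambda)\}$, as
$k\lambda(k)/\lambda(\ell)\leq\rho(\lambda)$ for $2\leq\ell\leq\ell_0$.
\end{proof}

The mechanism in (b) is again a comparison-based loyal search. Its highest moves
add one short cycle, in the order of Step~1. Its remaining moves are the tree
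augmentations $X$ of size at most $K$ for which all cycles in $X\cup I_X$ are long.

\section{Lower Bound for Ranked Mechanisms}
\label{sec:lower}
We turn to Theorem~\ref{thm:lower}. Fix $k\geq4$ and an efficient mechanism $f$
with approximation ratio $1\leq r<k-1$ and a ranking $\sigma$ that satisfies
(R1)--(R3). All cycles in this section have length $k$, so welfare is proportional
to the number of cycles, whatever $\lambda$ is.

The proof has three steps. In Section~\ref{sec:threshold}, the approximation
guarantee yields a large set of cycles that lifts the rank above a certain
threshold, while none of its proper subsets does. These cycles are indexed by a
dense set of cells of a grid. Section~\ref{sec:grid} finds room for a formula
among those cells. In Section~\ref{sec:reduction}, each cycle is replaced by a few
alternatives, so that crossing the threshold amounts to satisfying the formula.

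We identify a family of cycles with the digraph formed by its arcs.

\begin{definition*}[clean family]
A family $\Dy$ of cycles of length $k$ is \emph{clean} if $\Cy(\Dy)=\Dy$ and every
cycle in $\Dy$ has a \emph{private} agent, who lies on no other cycle of $\Dy$.
\end{definition*}

\begin{observation}\label{obs:clean}
If $\Dy$ is clean, then so are its subfamilies, and $\sigma(\Dy)=\sigma(f(\Dy))$.
\end{observation}
\begin{proof}
A subfamily cannot regenerate an omitted cycle, because it has no arc at that
cycle's private agent. Let $U=\alpha(f(\Dy))$. If a cycle of $\Dy$ lies inside $U$,
then its private agent partakes, so the cycle belongs to $f(\Dy)$. Hence
$\Cy(\Dy[U])=f(\Dy)$, and the claim follows from (R1) and (R2).
\end{proof}

\subsection{Forcing a Threshold}
\label{sec:threshold}
Let $t$ be a multiple of $k-1$, to be chosen later, and set
\[
s=\frac{t^2}{k-1},\qquad L=t(t+1)+2t^2+6(k-3)t^2,\qquad n=(ks+1)(L+1).
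\]
All instances below are over these $n$ agents. Among the exchanges that consist of
$s$ cycles of length $k$, let $M^*$ be one of highest rank. Any smaller exchange of
cycles of length $k$ extends to one with $s$ cycles. So (R1) gives
\begin{equation}\label{eq:top}
\sigma(M)\leq\sigma(M^*)\quad
\text{for every exchange $M$ of at most $s$ cycles of length $k$.}
\end{equation}

Set aside one agent on each cycle of $M^*$. Name the other $(k-1)s=t^2$ agents of
$M^*$ as $b_{i,j}$, one for each \emph{cell} $(i,j)\in[t]^2$, where $i$ is the row
and $j$ is the column. By the choice of $n$, some interval of $L$ consecutive
agents avoids $\alpha(M^*)$. Fill it, in increasing order, with the following
agents.
\begin{enumerate}
\item The \emph{$x$-agents} $x_{i,j}$, for $i\in[t]$ and $0\leq j\leq t$, sorted by
$i$ and then by $j$.
\item The \emph{$y$-agents} $y_{i,j}$ and $y^+_{i,j}$, for $i,j\in[t]$, sorted by $j$
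and then by $i$, with $y_{i,j}$ immediately before $y^+_{i,j}$.
\item For each cell, in lexicographic order, six consecutive \emph{segments} of
$k-3\geq1$ agents each.
\end{enumerate}
A cell $(i,j)$, an $x$-agent $x$, a $y$-agent $y$, and a segment
$p_1<\dots<p_{k-3}$ of the cell define the cycle
\begin{equation}\label{eq:cycle}
b_{i,j}\to x\to p_1\to\dots\to p_{k-3}\to y\to b_{i,j}.
\end{equation}
The \emph{base cycle} of the cell is the one that uses $x_{i,j}$, $y_{i,j}$, and the
first segment. For a set $J$ of cells, let $Q_J$ be the exchange formed by their
base cycles. Define the constants
\[
\gamma=\frac{k-1}{r}-1>0\qquad\text{and}\qquad\delta=\frac{\gamma}{(k-1)(k-2)}\in(0,1).
\]

\begin{lemma}\label{lem:threshold}
There are $M'\subseteq M^*$ and $J\subseteq[t]^2$ such that $|J|\geq\delta t^2$, the
family $M'\cup Q_J$ is an exchange, and for every $J'\subseteq J$,
\[
\sigma(M'\cup Q_{J'})>\sigma(M^*)\quad\Longleftrightarrow\quad J'=J.
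\]
\end{lemma}
\begin{proof}
Let $\Dy=M^*\cup Q_{[t]^2}$. Each base cycle shares one agent with $M^*$ and none
with another base cycle, so the arcs of $\Dy$ form no additional cycles. The agents
set aside are private to the cycles of $M^*$. Thus $\Dy$ is clean.

Write $f(\Dy)=M'\cup Q_{J_0}$ with $M'\subseteq M^*$, and let $d=s-|M'|$. The $t^2$
base cycles are disjoint, so $|f(\Dy)|\geq t^2/r=(1+\gamma)s$. A base cycle can be
used only if the cycle of $M^*$ that it meets is not, so $|J_0|\leq(k-1)d$ and
$|f(\Dy)|\leq s+(k-2)d$. Therefore $d\geq\gamma s/(k-2)=\delta t^2$.

Since $|f(\Dy)|>s$, we have $f(\Dy)\neq f(M^*)$. By (R1) and
Observation~\ref{obs:clean},
\[
\sigma(M'\cup Q_{J_0})=\sigma(\Dy)>\sigma(M^*).
\]
Let $J\subseteq J_0$ be inclusion-minimal subject to
$\sigma(M'\cup Q_J)>\sigma(M^*)$. Then \eqref{eq:top} gives $|M'|+|J|>s$, that is,
$|J|>d$.
\end{proof}

\subsection{Making Room for a Formula}
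\label{sec:grid}
The set $J$ is dictated by the mechanism, and we know only that it is dense. A
routine application of dependent random choice (see \cite{FS11}) shows that this is
enough. Let $\beta=\delta^2/12$. Say that a column $j$ is \emph{common} to some rows
if $(i,j)\in J$ for each of these rows $i$.

\begin{lemma}\label{lem:drc}
Let $m\geq3$ and $t\geq m^{12}+(m+1)/\beta^9$, and let $J\subseteq[t]^2$ satisfy
$|J|\geq\delta t^2$. Then there are $\theta\in[t]$ and $m$ rows, every three of which
have at least $m^3$ common columns $j\leq\theta$ and at least $m^3$ common columns
$j>\theta$.
\end{lemma}
\begin{proof}
At least $\delta t/2$ rows contain at least $\delta t/2$ cells of $J$ each. Let
$g=\lfloor\delta t/6\rfloor\geq\delta t/12\geq\beta t$. For each such row, at least
$\delta t/2-2g\geq\delta t/6$ values of $\theta$ leave at least $g$ of these cells on
either side. By averaging, there is a $\theta$ for which at least $\beta t$ rows have
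at least $\beta t$ cells of $J$ with $j\leq\theta$ and at least $\beta t$ with
$j>\theta$.

Draw $j_1,\dots,j_8$ independently and uniformly from $[t]$. Row $i$
\emph{survives} if $(i,j_1),\dots,(i,j_8)\in J$ and
$j_1,\dots,j_4\leq\theta<j_5,\dots,j_8$. The expected number of survivors is at least
$\beta t\cdot\beta^8\geq m+1$. A triple of rows that violates the conclusion survives
with probability at most $(m^3/t)^4$. So the expected number of surviving violating
triples is at most $m^{12}/t\leq1$. For some outcome, deleting one row from each of
these triples leaves at least $m$ survivors.
\end{proof}

\subsection{The Reduction}
\label{sec:reduction}
Given $m\geq3$, let $t$ be the smallest multiple of $k-1$ allowed by
Lemma~\ref{lem:drc}. Then $n$ is polynomial in $m$. Fix $M'$ and $J$ as in
Lemma~\ref{lem:threshold}, and fix $\theta$ and $m$ rows as in Lemma~\ref{lem:drc}.
These objects and the names of the agents depend only on $m$. They form the advice
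of the reduction.

Let $\Phi$ be a monotone formula on $m$ variables without repeated clauses. Assign
the $m$ rows to the variables. There are fewer than $m^3$ clauses of each sign, so we
can greedily give each clause its own column, common to the rows of its three
variables. We use columns $j\leq\theta$ for positive clauses and columns $j>\theta$
for negative ones. The three cells in which the column of a clause meets these rows
are its \emph{literal cells}.

Each cell $(i,j)\in J$ has access to the following agents.
\begin{itemize}
\item Its \emph{right} agent is $x_{i,j}$. Its \emph{left} agent is $x_{i,j'}$, where
$(i,j')$ is the preceding cell of $J$ in the row, or $j'=0$ if there is none.
\item Its \emph{own} agent is $y_{i,j}$. If $(i,j)$ and $(i',j)$, with $i<i'$, are
consecutive cells of $J$ in a column, then $y^+_{i,j}$ is the \emph{lower} agent of
the first and the \emph{upper} agent of the second. The first cell in a column has
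no upper agent, and the last has no lower agent.
\end{itemize}
The \emph{options} of the cell are cycles of the form \eqref{eq:cycle}, one for each
of the following pairs $(x,y)$.
\begin{itemize}
\item If no clause has column $j$, then $x$ is the left or right agent and $y$ is the
own agent.
\item If some clause has column $j$, then $x$ is the left or right agent and $y$ is
the upper or lower agent. In addition, a literal cell has the pair (right, own) if
the clause is positive, and the pair (left, own) if it is negative.
\end{itemize}
A cell has at most five options, and we give them distinct segments of that cell.
Let $\Dy_\Phi$ consist of $M'$ and all the options. A \emph{selection} on
$J'\subseteq J$ is a set of pairwise disjoint options, one for each cell of $J'$.

\begin{lemma}\label{lem:clean}
The family $\Dy_\Phi$ is clean.
\end{lemma}
\begin{proof}
Since $M'\cup Q_J$ is an exchange, the cycles of $M'$ are disjoint from all options.
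The arcs of the options pass cyclically through $k$ layers, as in \eqref{eq:cycle}.
A cycle of length at most $k$ formed by these arcs therefore visits each layer once.
Its segment belongs to a single option, say of cell $(i,j)$, and determines its $x$
and $y$. All arcs into $x$ come from $b$-agents of row $i$, and all arcs out of $y$
go to $b$-agents of column $j$. So the cycle passes through $b_{i,j}$ and is that
option. The agents of a segment are private to its option.
\end{proof}

\begin{lemma}\label{lem:rename}
If $Z$ is a selection on $J'\subseteq J$, then $\sigma(M'\cup Z)>\sigma(M^*)$ if and
only if $J'=J$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the identity on $\alpha(M^*)$, and let it map each option in $Z$,
position by position, to the base cycle of its cell. We check that $\varphi$ is
increasing.

If two cells of $J'$ are in the same row, then the right agent of the earlier one is
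at most the left agent of the later one. The $x$-agents that they use are distinct,
so they appear in the order of the cells, as they do in the base cycles. The same
argument applies to the $y$-agents within a column. The $x$-agents of different
rows, the $y$-agents of different columns, and the segments of different cells
occupy disjoint intervals, each of which contains the corresponding images under
$\varphi$. The order within a segment is preserved. Finally, all the agents moved by
$\varphi$, and their images, lie in one interval that avoids $\alpha(M^*)$.

So $\varphi$ is a renaming that fixes $M^*$ and maps $M'\cup Z$ to $M'\cup Q_{J'}$.
Apply (R3) and Lemma~\ref{lem:threshold}.
\end{proof}

\begin{lemma}\label{lem:sat}
A selection on $J$ exists if and only if $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
Take a satisfying assignment. Let the cells in the rows of false variables use their
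left agents, and let all other cells use their right agents. In the column of a
clause, pick the cell of one true literal and let it use its own agent. This is one
of its options. Let the cells before it in the column use their lower agents, and
the cells after it their upper agents. In the remaining columns, use the own agents.
The chosen options are disjoint.

Conversely, take a selection on $J$. If the column of a clause has $p$ cells of $J$,
then it has only $p-1$ upper and lower agents in total. So one of its cells uses its
own agent. This must be a literal cell, and it uses its right agent if the clause is
positive and its left agent if the clause is negative.

Set a variable to true exactly when some cell of its row with $j\leq\theta$ uses its
right agent. This satisfies all positive clauses. If a cell uses its right agent,
then the next cell of $J$ in the row cannot use its left agent, so all later cells in
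the row use their right agents. Hence a variable whose row has a cell with $j>\theta$
that uses its left agent is false. This satisfies all negative clauses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Given $\Phi$ and the advice, construct $\Dy_\Phi$ and run $f$ on it. The options of a
cell $(i,j)$ share the agent $b_{i,j}$. So by Lemma~\ref{lem:clean}, the output
consists of a subset of $M'$ and a selection $Z$ on some $J'\subseteq J$. Accept if
and only if $J'=J$.

If we accept, then $\Phi$ is satisfiable by Lemma~\ref{lem:sat}. Conversely, if
$\Phi$ is satisfiable, then there is a selection $Z^*$ on $J$. By
Lemma~\ref{lem:rename}, (R1), and Observation~\ref{obs:clean},
\[
\sigma(M^*)<\sigma(M'\cup Z^*)\leq\sigma(\Dy_\Phi)=\sigma(f(\Dy_\Phi))\leq\sigma(M'\cup Z).
\]
A second application of Lemma~\ref{lem:rename} gives $J'=J$, so we accept. The
procedure runs in polynomial time with polynomial advice, and
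Theorem~\ref{thm:sat} yields $\NP\subseteq\Ppoly$.
\end{proof}

\section{Additional Related Work}
\label{sec:related}

\subsection*{The Mechanism Design Side}
The closest work is \cite{ES24}. We take from it the principle that a loyal search
is truthful, the greedy first stage, the counting of edges in the components of the
intersection graph, and the gadget in which $k-1$ cycles hang on a single cycle. The
ranking axioms strengthen its independence of non-partaking agents, and are close in
spirit to the consistency condition of Hatfield \cite{Hat05}.

Equalizing expected utilities by discarding parts of a solution at random is a known
device. Cembrano, Klimm, Knaack, and Merino \cite{CKKM26} use it for $2$-exchange
systems in which each element has a single owner. It applies here because all the
agents on a cycle have the same utility. The point of Theorem~\ref{thm:general}(a) is
that it costs nothing in the approximation ratio.

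Hardness results that use non-uniform advice against restricted classes of truthful
mechanisms are known for maximal-in-range mechanisms with payments \cite{PSS08}.
Dobzinski and Vondr\'{a}k \cite{DV12} prove hardness for general truthful
combinatorial auctions. A ranking need not be aligned with welfare, so we first have
to extract a threshold from the approximation guarantee, which is the role of
Lemma~\ref{lem:threshold}.

\subsection*{The Optimization Side}
Color coding is due to Alon, Yuster, and Zwick \cite{AYZ95}. Sviridenko and Ward
\cite{SW13} and Cygan \cite{Cyg13} used it to find local improvements of logarithmic
size for set packing, and Lemma~\ref{lem:time} adapts this idea to loyal moves chosen
in a fixed order. Without incentive constraints, the weighted $k$-set packing
algorithms of Hajiaghayi and Mittal \cite{HM26} and of Wang, Yu, and Yu \cite{WYY26}
give the ratios $k/4+o(k)$ for large $k$ and $3/2+\epsilon$ for $k=3$, respectively.
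These guarantees come with no claim of truthfulness.

Ashlagi and Roth \cite{AR14} show that an exchange whose set of partaking agents is
inclusion-maximal is a $(k-1)$-approximation for $k$-BE, and \cite{ES24} asks whether
one can be computed efficiently. This would be a natural way to remove the last
$o(1)$ term from Theorem~\ref{thm:uniform}, but it is impossible unless
$\mathsf{P}=\NP$. A maximal exchange serves all agents whenever some exchange does,
and deciding whether one does is NP-complete for $k\geq3$ \cite{ABS07}.

\end{document}
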